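\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fall}[2]{(#1)_{\underline{#2}}}

\title{A product bound for lattice points in right simplices and a short
proof of Yau's number-theoretic conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yau's number-theoretic conjecture is a sharp polynomial upper bound for the
number of positive integer points in a real right simplex of dimension
$n\ge3$. It was recently proved by Liu, Yau, and Zuo. We give a short,
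self-contained proof, including the equality condition. We first establish a
stronger bound in the form of a product, by an induction in which one
telescoping product replaces the analysis of the slice residual. A
first-order recurrence then compares the product with Yau's polynomial. The
three-dimensional theorem of Xu and Yau, which the earlier proof takes as its
starting point, is proved here from two polynomial identities. The product
bound also sharpens the resulting estimates for harmonic oscillators and
smooth numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

The states of a quantum harmonic oscillator below a given energy are indexed
by the lattice points of a right simplex. So are the integers below a given
size whose prime factors lie in a fixed finite set. Yau's number-theoretic
conjecture bounds such counts by an explicit polynomial in the intercepts.
The purpose of this paper is to derive it from a stronger inequality that is
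much easier to prove.

\paragraph*{The conjecture and the main results.}
For real numbers $a_1\ge\cdots\ge a_n>1$, write
\[
 P_n(a_1,\ldots,a_n)
 =\#\Bigl\{x\in\Z_{>0}^n:\ \sum_{i=1}^n\frac{x_i}{a_i}\le1\Bigr\}.
\]
Testing the point $(1,\ldots,1)$ shows that $P_n>0$ exactly when
$\sum_i1/a_i\le1$. In the notation of \cite{LYZ}, put
\[
 \fall{v}{m}=v(v-1)\cdots(v-m+1),\qquad p_m(v)=(v-1)^m-\fall{v}{m},
\]
and
\[
 g_n(a_1,\ldots,a_n)=\prod_{i=1}^n(a_i-1)-p_n(a_n).
\]

\begin{maintheorem}[Liu--Yau--Zuo \cite{LYZ}]
Suppose that $n\ge3$, $a_1\ge\cdots\ge a_n>1$, and $P_n(a_1,\ldots,a_n)>0$.
Then
\[
 n!\,P_n(a_1,\ldots,a_n)\le g_n(a_1,\ldots,a_n),
\]
and the two sides agree if and only if $a_1=\cdots=a_n$ is an integer
$N\ge n$.
\end{maintheorem}

Our proof passes through the product
\begin{equation}\label{eq:B}
 B_n(a_1,\ldots,a_n)
 =(a_n-1)(a_{n-1}a_{n-2}-a_{n-1}-a_{n-2})\prod_{i=1}^{n-3}(a_i-n+i).
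\end{equation}

\begin{theorem}\label{thm:product}
Under the hypotheses of the main theorem,
\[
 n!\,P_n(a_1,\ldots,a_n)\le B_n(a_1,\ldots,a_n),
\]
with equality if and only if $a_1=\cdots=a_n$ is an integer $N\ge n$.
\end{theorem}

Proposition~\ref{prop:compare} shows that $B_n\le g_n$ under the same
hypotheses. One has $B_3=g_3$, but in higher dimensions the product can be
considerably smaller. For the intercepts $(7,7,7/2,7/2)$, for example,
\[
 4!\,P_4=72,\qquad B_4=140,\qquad g_4=385/2.
\]

Polynomial bounds for lattice points in simplices go back at least to Lehmer
\cite{Lehmer}. The case $n=3$ of the main theorem is due to Xu and Yau
\cite{XY92,XY96}, and dimensions four to eight were treated one at a time in
\cite{Luo4,Lin5,Liang6,Yau7,Lin8}. Yau and Zhang \cite{YZ} proved
$n!P_n\le\prod_i(a_i-1)$ for all $n\ge3$. The general proof in \cite{LYZ}
starts from the Xu--Yau theorem and inducts on $g_n$ itself. It splits the
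residual of the induction into an equal-intercept part, which may be
negative, and an anisotropy part. The two are balanced by a constrained
minimization and a series of scalar estimates
\cite[Sections 4--5 and Appendices A--G]{LYZ}.

Two other recent results are related. Wang and Xue \cite{WX} proved the
Betke--Henk--Wills upper bound for convex bodies. For the present count it
gives $n!P_n\le\prod_i((1-\sigma)a_i+i)$, where $\sigma=\sum_i1/a_i$. This
product can exceed $g_n$: at $(40,40,4)$ it equals $5046$, whereas
$g_3=4560$. Liu, Yau, and Zhang \cite{LYZh} proved the companion geometric
conjecture for isolated hypersurface singularities in $n\ge4$ variables. They
report that Fu, Yau, and Zuo had settled its weighted homogeneous case by
counting lattice points; we have not seen that work.

\paragraph*{A spectral application.}
For $0<\omega_1\le\cdots\le\omega_n$, let $\mathcal N(E)$ be the number of
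eigenvalues not exceeding $E$, counted with multiplicity, of
$\frac12\sum_i(-\partial_i^2+\omega_i^2x_i^2)$ on $L^2(\R^n)$. Put
$E_0=\frac12\sum_i\omega_i$. Since $B_n\le g_n$, the next statement implies
the counting bound in \cite[Corollary 1.2]{LYZ}.

\begin{corollary}\label{cor:spectral}
Let $n\ge3$, $E\ge E_0$, and $y=E+E_0$. Then
\[
 \mathcal N(E)\le
 \frac{y(y-\omega_n)(y-\omega_{n-1}-\omega_{n-2})}{n!\,\omega_1\cdots\omega_n}
 \prod_{i=1}^{n-3}\bigl(y-(n-i)\omega_i\bigr).
\]
Equality occurs exactly when the frequencies coincide and $E$ is an
eigenvalue.
\end{corollary}

\paragraph*{Idea of the proof and organization.}
We also induct by slicing, as in \cite{XY92,XY96,YZ,LYZ}, and like
\cite[Lemma 3.1]{LYZ} we stop at the last nonempty slice. Two things are
changed. The induction hypothesis is the product bound, and the induction
step slices along the \emph{largest} intercept instead of the smallest. With
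this order, each step multiplies the bound by one linear factor and leaves
the earlier factors alone. The new factor is nonnegative wherever it is used,
so there is no negative term to compensate. The correction $p_n$ enters only
after the counting is finished.

Section~\ref{sec:oscillator} deduces Corollary~\ref{cor:spectral}.
Sections~\ref{sec:slicing}--\ref{sec:main} contain the whole proof of
Theorem~\ref{thm:product} and of the main theorem, and they rely on no cited
result. Section~\ref{sec:consequences} records further consequences.

\section{Quantum harmonic oscillators}\label{sec:oscillator}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Listed with multiplicity, the eigenvalues are $\sum_i\omega_ix_i-E_0$ for
$x\in\Z_{>0}^n$. As in \cite{LYZ}, it follows that
$\mathcal N(E)=P_n(y/\omega_1,\ldots,y/\omega_n)$. Because
$y\ge\sum_i\omega_i$, Theorem~\ref{thm:product} applies and gives the stated
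bound. Equality means that all frequencies have one value $\omega$ and that
$E=(N-n/2)\omega$ for an integer $N\ge n$. These numbers are the eigenvalues
in the equal-frequency case.
\end{proof}

\section{Slicing and finite differences}\label{sec:slicing}

For a list $\mathbf v=(v_1,\ldots,v_m)$ of positive weights, set
\[
 N_{\mathbf v}(y)=\#\{x\in\Z_{>0}^m:\ v_1x_1+\cdots+v_mx_m\le y\}.
\]
This count does not depend on the order of the weights, and it vanishes for
$y<v_1+\cdots+v_m$. The following standard summation adds one weight to the
list.

\begin{lemma}\label{lem:slice}
Let $\sigma$ be the sum of the weights in $\mathbf v$, and let $w,K>0$.
Suppose that a function $F$ satisfies
\begin{equation}\label{eq:difference}
 F(y)\ge0\quad\text{and}\quad K\,N_{\mathbf v}(y)\le F(y+w)-F(y)
 \qquad\text{for all }y\ge\sigma.
\end{equation}
Then $K\,N_{(\mathbf v,w)}(y)\le F(y)$ for all $y\ge\sigma+w$. If the second
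inequality in \eqref{eq:difference} is always strict, so is the conclusion.
\end{lemma}

\begin{proof}
Let $M\ge1$ be the largest integer with $y-Mw\ge\sigma$. Sorting the points
by their last coordinate $k$ gives
\[
 K\,N_{(\mathbf v,w)}(y)=\sum_{k=1}^MK\,N_{\mathbf v}(y-kw)
 \le F(y)-F(y-Mw)\le F(y).
\]
The sum is nonempty, so strictness is preserved.
\end{proof}

\section{The product bound}\label{sec:product}

Fix weights $w_1\ge\cdots\ge w_n>0$, and put $\sigma_m=w_1+\cdots+w_m$.
Define
\[
 c_1=0,\qquad c_2=w_1,\qquad c_3=w_2+w_3,\qquad c_k=(k-1)w_k\quad(k\ge4),
\]
and
\[
 F_m(y)=\prod_{k=1}^m(y-c_k).
\]

\begin{proposition}\label{prop:weights}
For $3\le m\le n$ and $y\ge\sigma_m$,
\begin{equation}\label{eq:weights}
 m!\,w_1\cdots w_m\,N_{(w_1,\ldots,w_m)}(y)\le F_m(y).
\end{equation}
The inequality is strict if $w_1>w_m$.
\end{proposition}

The proof is by induction on $m$. Both the initial case and the induction
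step are applications of Lemma~\ref{lem:slice}.

\subsection{Three weights}\label{sec:three}

\begin{proof}[Proof of Proposition~\ref{prop:weights} for $m=3$]
Write $\alpha\ge\beta\ge\gamma$ for $w_1,w_2,w_3$, so that
$F_3(y)=y(y-\alpha)(y-\beta-\gamma)$. We count with the outer weights
$\alpha,\gamma$ first and add the middle weight $\beta$ last.

Let $y\ge\alpha+\gamma$. Then $F_3(y)\ge0$. Let $M\ge1$ be the largest
integer for which $r:=y-M\alpha\ge\gamma$. Since
$N_{(\alpha,\gamma)}(y)=\sum_{k=1}^M\lfloor(y-k\alpha)/\gamma\rfloor$,
dropping the floors gives
\begin{equation}\label{eq:plane}
 2\alpha\gamma\,N_{(\alpha,\gamma)}(y)
 \le M\alpha\bigl(2y-(M+1)\alpha\bigr)=y(y-\alpha)+r(\alpha-r).
\end{equation}
The last term is controlled by the identity
\[
 (\alpha-\gamma)(r+\alpha+\gamma)
 =3r(\alpha-r)+(\alpha-r)^2+(r-\gamma)(2r+\gamma).
\]
As $y\ge r+\alpha$ and $r\ge\gamma$, it yields
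\begin{equation}\label{eq:remainder}
 (\alpha-\gamma)(y+\gamma)\ge3r(\alpha-r).
\end{equation}
Equality here requires $\alpha=r=\gamma$. Now expand the finite difference
of $F_3$:
\begin{align*}
 \frac{F_3(y+\beta)-F_3(y)}{\beta}
 &=(2y+\beta-\alpha)(y-\gamma)+y(y-\alpha)\\
 &=3y(y-\alpha)+(\alpha-\gamma)(y+\gamma)+(\beta-\gamma)(y-\gamma).
\end{align*}
The final summand is nonnegative. By \eqref{eq:plane} and
\eqref{eq:remainder}, the right side is therefore at least
$6\alpha\gamma\,N_{(\alpha,\gamma)}(y)$, and strictly larger if
$\alpha>\gamma$. Apply Lemma~\ref{lem:slice} with
$\mathbf v=(\alpha,\gamma)$, $w=\beta$, and $K=6\alpha\beta\gamma$.
\end{proof}

\subsection{Adding a smallest weight}\label{sec:step}

\begin{proof}[Proof of the induction step]
Assume \eqref{eq:weights} for some $m$ with $3\le m<n$. Put $w=w_{m+1}$ and
let $y\ge\sigma_m$. The ordering of the weights gives
\[
 (k-1)w\le c_k<\sigma_m\quad(1\le k\le m),\qquad c_{m+1}=mw\le\sigma_m.
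\]
In particular, $F_m(y)>0$ and $F_{m+1}(y)=(y-mw)F_m(y)\ge0$. Replacing each
$c_k$ by $(k-1)w$ produces a telescoping product:
\begin{equation}\label{eq:telescope}
 \frac{F_m(y+w)}{F_m(y)}
 =\prod_{k=1}^m\Bigl(1+\frac{w}{y-c_k}\Bigr)
 \ge\prod_{k=1}^m\frac{y-(k-2)w}{y-(k-1)w}
 =\frac{y+w}{y-(m-1)w}.
\end{equation}
Hence $F_{m+1}(y+w)=(y-(m-1)w)F_m(y+w)\ge(y+w)F_m(y)$. Subtracting
$F_{m+1}(y)$ and using the induction hypothesis, we obtain
\[
 F_{m+1}(y+w)-F_{m+1}(y)\ge(m+1)w\,F_m(y)
 \ge(m+1)!\,w_1\cdots w_{m+1}\,N_{(w_1,\ldots,w_m)}(y).
\]
If $w_1>w$, then $c_2>w$, so \eqref{eq:telescope} is strict and so is the
first inequality just displayed. Lemma~\ref{lem:slice} gives the proposition
for $m+1$.
\end{proof}

\subsection{Return to the intercepts}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $w_k=1/a_{n+1-k}$. Then $\sigma_n\le1$, $N_{(w_1,\ldots,w_n)}(1)=P_n$,
and $a_1\cdots a_nF_n(1)=B_n$. Proposition~\ref{prop:weights} at $y=1$ gives
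$n!P_n\le B_n$, with strict inequality unless all intercepts are equal.

If they all equal $t$, then $t\ge n$ and $B_n=\fall{t}{n}$. Passing to
partial sums identifies the counted points with the $n$-element subsets of
$\{1,\ldots,\lfloor t\rfloor\}$, so $n!P_n=\fall{\lfloor t\rfloor}{n}$. The
falling factorial is strictly increasing on $[n,\infty)$. Thus equality holds
exactly when $t$ is an integer.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to compare two explicit polynomials.

\begin{proposition}\label{prop:compare}
Under the hypotheses of the main theorem, $B_n\le g_n$ and
$B_n<\prod_i(a_i-1)$.
\end{proposition}

\begin{proof}
List the intercepts in increasing order as $t=b_1\le\cdots\le b_n$. For
$3\le m\le n$, let $B_m$ be the product \eqref{eq:B} for the $m$ smallest
intercepts, and let $D_m$ be its deficit:
\[
 B_m=(b_1-1)\bigl((b_2-1)(b_3-1)-1\bigr)\prod_{k=4}^m(b_k-k+1),
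 \qquad D_m=\prod_{k=1}^m(b_k-1)-B_m.
\]
We must show that $D_n\ge p_n(t)$ and $D_n>0$.

Since $\sum_{k\le m}1/b_k\le1$, Theorem~\ref{thm:product} gives $B_m\ge m!$.
We also have
\begin{equation}\label{eq:lower}
 B_m\ge\fall{t}{m}.
\end{equation}
For $t\ge m$, this follows on replacing every $b_k$ by $t$, which does not
increase any factor of $B_m$ and leaves all of them positive. For $t<m$, we
use a standard estimate; compare \cite[Lemma 5.3(i)]{LYZ}. Put
$j=\lceil t\rceil\le m$. The first $j$ factors of $\fall{t}{m}$ have absolute
values at most $j,j-1,\ldots,1$, and the others have absolute values at most
$1,2,\ldots,m-j$. Hence $|\fall{t}{m}|\le j!\,(m-j)!\le m!\le B_m$.

Now $D_3=t-1=p_3(t)$. From $B_{m+1}=(b_{m+1}-m)B_m$ and
$\fall{t}{m+1}=(t-m)\fall{t}{m}$ we get the parallel recurrences
\begin{align*}
 D_{m+1}&=(b_{m+1}-1)\,D_m+(m-1)\,B_m,\\
 p_{m+1}(t)&=(t-1)\,p_m(t)+(m-1)\,\fall{t}{m}.
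\end{align*}
The first shows that every $D_m$ is positive. If $D_m\ge p_m(t)$, then
\[
 (b_{m+1}-1)D_m\ge(t-1)D_m\ge(t-1)p_m(t),
\]
and \eqref{eq:lower} gives $D_{m+1}\ge p_{m+1}(t)$. By induction,
$D_n\ge p_n(t)$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Theorem~\ref{thm:product} and Proposition~\ref{prop:compare} give
$n!P_n\le B_n\le g_n$. If $n!P_n=g_n$, then equality holds in
Theorem~\ref{thm:product}, so all intercepts equal one integer $N\ge n$.
Conversely, for such intercepts $n!P_n=\fall{N}{n}=g_n$.
\end{proof}

\section{Arithmetic and geometric consequences}\label{sec:consequences}

\subsection{Smooth numbers}
Let $X\ge1$ and $z\ge5$, and let $q_1<\cdots<q_n$ be the primes up to $z$.
Write $\Psi(X,z)$ for the number of positive integers at most $X$ with no
prime factor above $z$, and put $a_i=\log(Xq_1\cdots q_n)/\log q_i$. Adding
one to each exponent in the prime factorization gives
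$\Psi(X,z)=P_n(a_1,\ldots,a_n)$. The intercepts are distinct, so
Theorem~\ref{thm:product} yields
\[
 n!\,\Psi(X,z)<B_n(a_1,\ldots,a_n).
\]
By Proposition~\ref{prop:compare}, this implies \cite[Corollary 7.1]{LYZ}.

\subsection{Two simpler products}
Keep the hypotheses of the main theorem. The second assertion of
Proposition~\ref{prop:compare} recovers the Yau--Zhang estimate \cite{YZ} in
the strict form $n!P_n<\prod_i(a_i-1)$. Moreover, $c_2\ge w_2$ and
$c_3\ge2w_3$, so $F_n(1)\le\prod_{k=1}^n(1-(k-1)w_k)$. Therefore
\[
 n!\,P_n(a_1,\ldots,a_n)\le a_n(a_{n-1}-1)(a_{n-2}-2)\cdots(a_1-n+1),
\]
which extends the formula $n!P_n(N,\ldots,N)=\fall{N}{n}$ to an inequality
for unequal real intercepts.

\begin{thebibliography}{99}
\raggedright

\bibitem{LYZ}
Z.~Liu, S.~S.-T. Yau, and H.~Zuo,
Yau's number-theoretic conjecture and sharp spectral bounds for quantum
harmonic oscillators.
arXiv:2610.17704 (2026).

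\bibitem{Lehmer}
D.~H. Lehmer,
The lattice points of an $n$-dimensional tetrahedron.
\emph{Duke Math. J.} \textbf{7}, 341--353 (1940).

\bibitem{XY92}
Y.-J. Xu and S.~S.-T. Yau,
A sharp estimate of the number of integral points in a tetrahedron.
\emph{J. Reine Angew. Math.} \textbf{423}, 199--219 (1992).

\bibitem{XY96}
Y.-J. Xu and S.~S.-T. Yau,
A sharp estimate of the number of integral points in a 4-dimensional
tetrahedra.
\emph{J. Reine Angew. Math.} \textbf{473}, 1--23 (1996).

\bibitem{Luo4}
X.~Luo, S.~S.-T. Yau, and H.~Zuo,
A sharp polynomial estimate of positive integral points in a 4-dimensional
tetrahedron and a sharp estimate of the Dickman--de Bruijn function.
\emph{Math. Nachr.} \textbf{288}, 61--75 (2015).

\bibitem{Lin5}
K.-P. Lin, X.~Luo, S.~S.-T. Yau, and H.~Zuo,
On a number-theoretic conjecture on positive integral points in a
5-dimensional tetrahedron and a sharp estimate of the Dickman--de Bruijn
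function.
\emph{J. Eur. Math. Soc.} \textbf{16}, 1937--1966 (2014).

\bibitem{Liang6}
A.~Liang, S.~S.-T. Yau, and H.~Zuo,
A sharp estimate of positive integral points in 6-dimensional polyhedra and
a sharp estimate of smooth numbers.
\emph{Sci. China Math.} \textbf{59}, 425--444 (2016).

\bibitem{Yau7}
S.~S.-T. Yau, B.~Yuan, and H.~Zuo,
On the polynomial sharp upper estimate conjecture in 7-dimensional simplex.
\emph{J. Number Theory} \textbf{160}, 254--286 (2016).

\bibitem{Lin8}
K.-P. Lin, A.~Yang, S.~S.-T. Yau, and H.~Zuo,
On the sharp polynomial upper estimate conjecture in eight-dimensional
simplex.
\emph{Pure Appl. Math. Q.} \textbf{12}, 353--398 (2016).

\bibitem{YZ}
S.~T. Yau and L.~Zhang,
An upper estimate of integral points in real simplices with an application
to singularity theory.
\emph{Math. Res. Lett.} \textbf{13}, 911--921 (2006).

\bibitem{WX}
J.~Wang and F.~Xue,
Bounds for lattice points in terms of volume and successive minima.
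arXiv:2610.41125 (2026).

\bibitem{LYZh}
Z.~Liu, S.~S.-T. Yau, and M.~Zhang,
The generalized Yau geometric conjecture in higher dimensions.
arXiv:2612.21717 (2026).

\end{thebibliography}
\end{document}
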